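\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\newcommand{\bz}{{\bf Z}}
\newcommand{\bF}{{\bf F}}
\newcommand{\one}{{\bf 1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{{\rm id}}
\newcommand{\tk}{\tilde k}
\newcommand{\td}{\tilde\partial}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\supp}{supp}

\title{Sparse Complexes Whose Lifts Modulo 4 Are Almost Dense}
\author{Claude}
\date{Autonomous unpublished manuscript}

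\begin{document}
\maketitle

\begin{abstract}
We construct three-term complexes over $\bF_2$ of size $n$, with
boundedly many nonzero entries in each row and column, all of whose
lifts to $\bz/4\bz$ or to $\bz$ have at least $cn^2/(\log n)^{12}$
nonzero entries. This is optimal up to the logarithmic factor. It
proves the conjecture of Freedman and Hastings that a quantum LDPC
code need not have a lift of logarithmic weight, and it rules out
lifts of weight $n^{1-\epsilon}$ as well.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let
$$\bF_2^{n'} \stackrel{\partial^1}{\longrightarrow} \bF_2^{n}
 \stackrel{\partial^2}{\longrightarrow} \bF_2^{n''}$$
be a complex of vector spaces with bases. Such a complex is the same
thing as a CSS quantum code on $n$ qubits together with a list of
stabilizer generators. A family of complexes is \emph{sparse}, and
the codes are \emph{LDPC}, if the rows and columns of $\partial^1$ and
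$\partial^2$ have boundedly many nonzero entries. A \emph{lift} to
$\bz$ or to $\bz/4\bz$ is a pair of matrices over that ring which
reduce to $\partial^1$ and $\partial^2$ and whose product is still zero.
The mod $2$ cochain complex of a triangulated space has an integral
lift with the same support. In the other direction, Freedman and
Hastings \cite{fh} showed how to build a manifold of bounded local
geometry from a code with a sparse integral lift, and obtained in
this way the first examples of power law systolic freedom modulo $2$.

Every complex has an integral lift \cite[Lemma 2.1.1]{fh}, but the
proof is by row reduction and gives no control of the support.
Freedman and Hastings conjectured that a sparse complex need not
have a sparse lift. They also proposed stronger forms of the
conjecture \cite[\S2]{fh}, which exclude lifts whose rows and columns
have weight $O(\log n)$, or even weight of the order of $n$. It has
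been known for some time that a lift with the \emph{same} support
need not exist; an example coming from the Fano plane is reproduced
in \cite[Appendix A]{gu}. The difficulty is that a lift is allowed to
have new even entries in arbitrary positions. Hastings \cite{ha}
overcame this difficulty and constructed a sparse complex with no
sparse lift to $\bz/4\bz$, which settles the first form of the
conjecture.

In this paper we determine how dense a lift can be forced to be, up
to a power of $\log n$. We construct a sparse family, with
$n',n''=O(n)$, such that every lift to $\bz/4\bz$, and hence every
lift to $\bz$, has at least
$$ \frac{c\,n^2}{(\log n)^{12}} $$
nonzero entries (Theorem~\ref{main.t}). The matrices have only
$O(n^2)$ entries altogether. In particular some row of the lift has
at least $c'n/(\log n)^{12}$ nonzero entries. This proves the
logarithmic form of the conjecture and comes within a
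polylogarithmic factor of the linear form; we do not prove the linear
form itself. The codes in question have distance at least
$cn/(\log n)^6$, and the phenomenon persists when they are replaced
by sparsely homotopy equivalent ones.

The argument has two ingredients. The first is a module $M$ over a
polynomial ring in six variables which has no flat lifting modulo
$4$. It defines a local system on a six-dimensional torus, whose
chain complex $P$ cannot be lifted using only entries which join
nearby cells. Of course $P$ can be lifted using entries which join
distant cells, and the second ingredient makes these expensive. We
keep the torus fixed and attach to each cell $\sigma$ a large sparse
complex $K_\sigma$, of the kind used by Dinur, Lin, and Vidick
\cite{dlv} to construct quantum locally testable codes. The complex
$K_\sigma$ depends on six linear codes of bounded length. For
incident cells we take these codes to be nested, so that the
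$K_\sigma$ assemble into a sparse complex $C$ having $P$ as a
retract. For disjoint cells we take them to be independent. Then the
complex of maps from $K_\sigma$ to $K_\tau$ is itself an expander, of
twice the dimension, and a chain map which is not almost dense is
homotopic to one supported on a few rows and columns. Consequently a
lift of $C$ with few entries can be moved by homotopies until it
joins only nearby cells, apart from an error in a few rows and
columns. Finally the retraction onto $P$ can be moved so as to miss
this error, and we reach a contradiction.

The paper is arranged as follows. Section~\ref{obs.s} recalls the
obstruction to lifting a complex modulo $4$ and treats the torus, in
Proposition~\ref{torus.p}. The module $M$ is the algebra which
Koblitz introduced in connection with divided powers
\cite[\S3]{bo}; its failure to lift is known, and we refer to
\cite{la} for a general discussion.

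Section~\ref{cube.s} concerns the cubical complexes of \cite{dlv},
which generalize those of Panteleev and Kalachev \cite{pk}. The proof
of Proposition~\ref{ltg.p} is the local-to-global argument of
\cite{dlv}, based on the locally minimal cochains of \cite{kkl},
modified to allow a set of erased vertices. We need the erasures
because we apply the argument to matrices, and the set indexing the
entries of a matrix expands only along rows and along columns. The
outcome is the vanishing statement of Theorem~\ref{van.t}.

Section~\ref{main.s} contains the construction of $C$, the proof of
the main theorem, and its extension to homotopy retracts. An appendix
derives the property of the local codes that we use from a theorem of
Kalachev and Panteleev \cite{kp}. Apart from the existence of
expander graphs, this is the only substantial result which we take
from the literature without proof.

\section{The obstruction to lifting}\label{obs.s}

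\subsection{Lifts modulo 4}

Let $k$ be a finite field of characteristic $2$ and let
$\tk:=W_2(k)$. Thus $\tk$ is free over $\bz/4\bz$, and multiplication
by $2$ identifies $k=\tk/2\tk$ with $2\tk$. Our complexes are graded
cohomologically, and no signs are needed over $k$. If $Z$ is a graded
map between two complexes over $k$, we write
$$dZ:=\partial Z+Z\partial.$$
The \emph{weight} of a matrix is the largest number of nonzero
entries in any of its rows or columns.

Let $(C,\partial)$ be a complex of $k$-vector spaces with bases. A
\emph{trial lift} of $C$ is a collection $\td$ of matrices over $\tk$
which reduces to $\partial$, with no condition on its square. Its
\emph{obstruction} is the endomorphism $o_C$ of $C$, of degree two,
defined by $\td^2=2o_C$.

\begin{lemma}\label{obs.l}
Let $C$ and $C'$ be complexes with trial lifts $\td$ and $\td'$.
\begin{enumerate}
\item We have $do_C=0$. If $X$ is an endomorphism of $C$ of degree
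one, then $(\td+2X)^2=0$ if and only if $dX=o_C$.
\item Let $f\colon C\to C'$ be a chain map, let $\tilde f$ be any
collection of matrices reducing to $f$, and define $\theta$ by
$\td'\tilde f-\tilde f\td=2\theta$. Then
$$o_{C'}f+fo_C=d\theta.$$
\end{enumerate}
\end{lemma}
\begin{proof}
The first statement holds because $\td$ commutes with $\td^2$ and
$(\td+2X)^2=2(o_C+dX)$. The second is the identity
$$\td'^2\tilde f-\tilde f\td^2=
\td'(\td'\tilde f-\tilde f\td)+(\td'\tilde f-\tilde f\td)\td,$$
divided by $2$.
\end{proof}

\subsection{A local system on a torus}\label{torus.ss}

Let $q:=x_1x_2+x_3x_4+x_5x_6$, let
$$M:=k[x_1,\ldots,x_6]/(x_1^2,\ldots,x_6^2,q),$$
and let $g_i$ be multiplication by $1+x_i$ on $M$. The $g_i$ are
commuting involutions.

By a \emph{cell} we mean a pair $\sigma=(y,I)$, where
$y\in(\bz/23\bz)^6$ and $I$ is a subset of $\{1,\ldots,6\}$ with at
most two elements. Its dimension is $|I|$, its vertices are the points
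$y+\sum_{i\in I'}e_i$ for $I'\subseteq I$, and its facets are the cells
$(y,I\setminus i)$ and $(y+e_i,I\setminus i)$ for $i\in I$. The
\emph{distance} between $(y,I)$ and $(y',I')$ is the
$\ell^\infty$-distance between $y$ and $y'$. A cell is at distance at
most one from its facets, and cells at distance at least two have no
common vertex.

Let $P:=\bigoplus_\sigma M\cdot\sigma$, with $M\cdot\sigma$ placed in
degree $3-\dim\sigma$ and with differential
$$\partial\bigl(\mu\cdot(y,I)\bigr):=
\sum_{i\in I}\Bigl(\mu\cdot(y+e_i,I\setminus i)
   +g_i\mu\cdot(y,I\setminus i)\Bigr).$$
We fix a basis of $M$ and matrices over $\tk$ reducing to the $g_i$.
The same formula then defines a trial lift of $P$, which is invariant
under translation.

A linear map between two spaces graded by the cells has components
indexed by pairs $(\sigma,\tau)$, where $\sigma$ is the source and
$\tau$ the target. We say that it has \emph{range at most $r$} if its
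component at $(\sigma,\tau)$ is zero whenever the distance between
$\sigma$ and $\tau$ exceeds $r$. Bounds on the range add under
composition.

\begin{proposition}\label{torus.p}
There is no endomorphism $X$ of $P$ of degree one and range at most
$10$ such that $dX=o_P$.
\end{proposition}
\begin{proof}
Suppose that $X$ exists. Since the group of translations has odd
order, the sum of all the translates of $X$ is again a solution, and
we may assume that $X$ is invariant. Then $X$, $\partial$, and $o_P$
are represented by matrices of Laurent polynomials in variables
$t_1,\ldots,t_6$ corresponding to the unit translations, with
exponents of absolute value at most $10$, $1$, and $2$ respectively.
All the exponents occurring in the equation $dX=o_P$ lie in
$[-11,11]$, and these integers are distinct modulo $23$. Hence the
equation holds over the ring of Laurent polynomials.

By Lemma~\ref{obs.l} we obtain a complex
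$\tilde P^1\to\tilde P^2\to\tilde P^3$ of free modules over
$\tk[t_1^{\pm1},\ldots,t_6^{\pm1}]$ whose reduction consists of the
last three terms of the Koszul complex of the operators $t_i+g_i$ on
$M[t_1^{\pm1},\ldots,t_6^{\pm1}]$. These operators form a regular
sequence. The reduction is therefore exact in the middle, and its
cokernel is $M$, with $t_i$ acting as $g_i$. Write $\td$ for the
differential of $\tilde P$, let $N$ be the cokernel of
$\tilde P^2\to\tilde P^3$, and let $x_i$ act on $N$ as $t_i+1$, so that
$N/2N=M$.

An element of $N$ which is killed by $2$ lies in $2N$. Indeed, if
$2y=\td z$, exactness modulo $2$ gives $z=\td z'+2z''$. Then
$2y=2\td z''$, and hence $y\equiv\td z''$ modulo $2$.

The commuting operators $x_i^2$ and $q$ map $N$ into $2N$, so the
product of any two of them is zero on $N$. Now
$$q^2=x_1^2x_2^2+x_3^2x_4^2+x_5^2x_6^2+2q_2,$$
where
$$q_2:=x_1x_2x_3x_4+x_1x_2x_5x_6+x_3x_4x_5x_6.$$
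Thus $2q_2N=0$, and by the previous paragraph $q_2$ is zero in $M$.
This is false. The sum of the coefficients of the three monomials of
$q_2$ is a linear form on $k[x_1,\ldots,x_6]$ which vanishes on the
multiples of each $x_i^2$. It also vanishes on the product of $q$
with any monomial, since such a product contains either none or two of
the three. But its value on $q_2$ is $1$.
\end{proof}

\section{Cubical complexes and small cochains}\label{cube.s}

\subsection{Tanner complexes}\label{tanner.ss}

Let $A$ be a set with $\Delta$ elements. By a \emph{code} we mean a
subspace $h\subseteq k^A$, and $h^\perp$ denotes its orthogonal for
the standard pairing.

Let $U$ be a $k$-vector space with an automorphism $a^*$ for each
$a\in A$, and let $\gamma$ be the automorphism $(u_a)\mapsto(a^*u_a)$
of $U^A=U\ot k^A$. We define two complexes in degrees $0$ and $1$:
\begin{align*}
K_h(U)\colon\quad & (U\ot h)\oplus(U\ot h)\to U^A,
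   & (c_0,c_1)&\mapsto c_0+\gamma c_1,\\
K_h^\vee(U)\colon\quad & U^A\to(U\ot k^A/h^\perp)^{\oplus 2},
   & e&\mapsto(e,\gamma^{-1}e).
\end{align*}
If $U$ is the space of $k$-valued functions on a finite set and the
$a^*$ are induced by permutations, the second differential is the
transpose of the first.

More generally, suppose that $U$ has $D$ such families of
automorphisms, which we call \emph{directions}, and that
automorphisms belonging to different directions commute. If
$h=(h_1,\ldots,h_D)$ is a tuple of codes, we apply the construction
in each direction in turn and take the total complex. This gives
complexes $K_h(U)$ and $K_h^\vee(U)$ in degrees $0,\ldots,D$, with
differentials denoted by $\delta$. Inclusions $h_i\subseteq h_i'$
induce a chain map $K_h(U)\to K_{h'}(U)$. Each term of these
complexes is a finite sum of copies of $U$, and the maps are matrices
whose entries are linear combinations of words in the automorphisms,
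independent of $U$.

\begin{lemma}\label{dual.l}
For a single code $h$, the complexes $K_h^\vee(U)$ and
$K_{h^\perp}(U)$ are homotopy equivalent, by maps and homotopies
which are natural in $U$. Consequently, in a complex formed from
several directions, $K^\vee_{h_i}$ may be replaced by $K_{h_i^\perp}$
in any of them without changing the cohomology.
\end{lemma}
\begin{proof}
Let $E:=U^A$, $E_0:=U\ot h^\perp$, and $E_1:=\gamma E_0$. A
complement to $h^\perp$ in $k^A$ provides natural complements to
$E_0$ and $E_1$. The two complexes are $E\to E/E_0\oplus E/E_1$ and
$E_0\oplus E_1\to E$. The complex $E_0\to E/E_1$ is a termwise split
subcomplex of the first and a termwise split quotient of the second.
The remaining pieces are the identity maps of $E/E_0$ and of $E_1$,
which are contractible.
\end{proof}

Suppose now that $U$ is the space of functions from a finite set
$\Omega$ to a vector space $W$, and that $a^*f(v)=f(a\cdot_i v)$ in
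direction $i$, where the maps $v\mapsto a\cdot_i v$ are permutations
of $\Omega$ and those in different directions commute. Then $K_h(U)$
has the following description. A \emph{cube} of dimension $j$ is a
quadruple
$$\alpha=(v,S,a,b),\qquad v\in\Omega,\quad
S\subseteq\{1,\ldots,D\},\quad |S|=j,\quad a\in A^S,\quad
b\in\{0,1\}^{S^c}.$$
We call $v$ its \emph{position}. It has two facets for each $i\in S$,
obtained by deleting $i$ from $S$: one has $b_i=0$ and position $v$,
and the other has $b_i=1$ and position $a_i\cdot_i v$. We write
$\alpha\le\beta$ if $\alpha$ is an iterated facet of $\beta$ or is
equal to it; the \emph{vertices} of $\beta$ are the $\alpha\le\beta$
of dimension zero. A $j$-cochain $z$ assigns to each $j$-cube an
element of $W\ot\bigotimes_{i\notin S}h_i$. The value of $\delta z$ on
a cube is the sum of the values of $z$ on its facets, where for a facet
in direction $i$ the factor $h_i$ is evaluated at the coordinate
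$a_i$. We write $|z|$ for the number of cubes in the support of $z$.

The cubes $\beta\ge\alpha$ correspond bijectively to the pairs
$(S',a')$ with $S'\subseteq S^c$ and $a'\in A^{S'}$. The cochains
supported on these cubes form a subcomplex. After a shift by
$\dim\alpha$, it is the \emph{local complex}
$$\Lambda_I(W):=W\ot\bigotimes_{i\in I}\,[\,h_i\to k^A\,]$$
with $I=S^c$. This complex has cohomology only in degree $|I|$. For
$y\in\Lambda_I(W)$ of degree $j$, let $\|y\|$ be $\Delta^{-j}$ times
the number of pairs $(S',a')$ at which $y$ is not zero.

\begin{definition}\label{robust.d}
A tuple $h$ is \emph{$\kappa$-robust} if, for every set $I$ of indices
and every $W$, each coboundary $y$ in $\Lambda_I(W)$ can be written
$y=\delta x$ with $\|x\|\le\kappa\|y\|$.
\end{definition}

This property passes to subtuples. It is also unchanged if each $h_i$
is transformed by an invertible diagonal matrix, which may depend on
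$i$. The following result is proved in the appendix.

\begin{proposition}\label{robust.p}
There is an absolute constant $\kappa\ge1$ with the following
property. Fix $\Delta$, $D\le12$, and positive integers
$m_1,\ldots,m_D\le7\Delta/8$. Then independent uniformly distributed
codes $h_i\subseteq k^A$ of dimensions $m_i$ form a $\kappa$-robust
tuple with probability tending to $1$ as $|k|\to\infty$.
\end{proposition}

From now on ``robust'' refers to this $\kappa$, and we set
$$\eta:=\frac{1}{24\,(288\kappa)^{12}},\qquad
\lambda:=\frac{\eta}{12}.$$

\subsection{Reduced cochains}

We keep the notation above, with $D\le12$. For real functions on
$\Omega$ let
$$T_if(v):=\Delta^{-1}\sum_{a\in A}f(a\cdot_iv).$$
A subset of $\Omega$ is \emph{thin} if
$|\langle f,T_if'\rangle|\le\lambda\|f\|_2\|f'\|_2$ for all $i$ and
all $f,f'$ supported in it. A subset $Z$ is \emph{closed} if, for
every $v\notin Z$, every $i$, and either choice of sign, there are at
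most $\eta\Delta$ elements $a\in A$ with $a^{\pm1}\cdot_iv\in Z$. A
cube \emph{meets} $Z$ if one of its vertices has position in $Z$.

A cochain $z$ is \emph{reduced} if $|z+\delta x|\ge|z|$ for every $x$
supported on the cubes containing a single vertex. Any $z$ can be made
reduced by at most $|z|$ such modifications. Thus $z+\delta x$ is
reduced for some $x$ with $|x|\le(\Delta+1)^D|z|$ and
$|z+\delta x|\le|z|$. Note also that the restriction $z'$ of a reduced
cochain $z$ to any set of cubes is reduced, because
$|z+\delta x|\le|z'+\delta x|+|z|-|z'|$.

\begin{proposition}\label{ltg.p}
Let $h$ be robust, let $Z\subseteq\Omega$ be closed, and let $z$ be a
reduced cochain of degree $m<D$. Suppose that:
\begin{enumerate}
\item the positions of the vertices of the cubes in the support of
$z$ form a thin set, disjoint from $Z$;
\item $\delta z$ vanishes on every cube which does not meet $Z$.
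\end{enumerate}
Then $z=0$.
\end{proposition}
\begin{proof}
For a cube $\alpha=(v,S,a,b)$ of dimension $j\le m$, let
$$\phi(\alpha):=\Delta^{j-m}\,\#\{\beta\in\supp z:\beta\ge\alpha\},
\qquad Q_j:=\Delta^{-j}\sum_{\dim\alpha=j}\phi(\alpha)^2,$$
and let $Q_{-1}:=0$. Thus $Q_m=\Delta^{-m}|z|$. For $i\notin S$ and
$a'\in A$, let $\alpha^{i,a'}$ be the facet opposite to $\alpha$ in the
cube obtained from $\alpha$ by adding the direction $i$ with label
$a'$. It is obtained from $\alpha$ by changing $b_i$ and applying $a'$
or its inverse to $v$, according as $b_i$ was $0$ or $1$.

\begin{claim}\label{point.cl}
If $\phi(\alpha)\ne0$, then
$$\phi(\alpha)\le\kappa\Bigl(\,\sum_{i\notin S}\Delta^{-1}
\sum_{a'\in A}\phi(\alpha^{i,a'})+\sum_{\alpha^-}\phi(\alpha^-)
+4^DD\eta\Bigr),$$
where $\alpha^-$ runs over the facets of $\alpha$.
\end{claim}

Let $y\in\Lambda_{S^c}(W)$ be the restriction of $z$ to the cubes
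containing $\alpha$. Its degree is $m-j<|S^c|$, and
$\|y\|=\phi(\alpha)$. By robustness $\delta y=\delta y'$ with
$\|y'\|\le\kappa\|\delta y\|$. The cocycle $y+y'$ is a coboundary in
the local complex, and since $z$ is reduced,
$\|y\|\le\|y'\|\le\kappa\|\delta y\|$.

Let $\omega\ge\alpha$ be a cube on which $\delta y$ is not zero. By
(2), either $\omega$ meets $Z$, or the support of $z$ includes a facet
$\beta$ of $\omega$ which does not contain $\alpha$. In the second
case let $i$ be the direction deleted to form $\beta$, and let $a'$ be
its label in $\omega$. Then $\omega$ is determined by $\beta$, $i$, and
$a'$. If $i\notin S$, then $\beta\ge\alpha^{i,a'}$, and if $i\in S$,
then $\beta$ contains a facet of $\alpha$ in direction $i$. After
division by $\Delta^{m+1-j}$, these cubes $\omega$ account for the
first two terms in the claim.

To count the cubes $\omega\ge\alpha$ which meet $Z$, fix the set of
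added directions, in one of at most $2^D$ ways, and choose their
labels independently at random. Each of the at most $2^D$ vertices of
$\omega$ is reached from a vertex of $\alpha$ by at most $D$
independent random steps. By (1), $\alpha$ does not meet $Z$, and
since $Z$ is closed, such a walk enters $Z$ with probability at most
$D\eta$. This proves the claim.

We multiply the inequality by $\Delta^{-j}\phi(\alpha)$ and sum over
the cubes of dimension $j$. In the first term, fix $i$ and all the
data of $\alpha$ except $v$ and $b_i$. Then $\phi$ gives two functions
$\phi_0,\phi_1$ of $v$, supported in the thin set of (1), and their
contribution is
$$2\langle\phi_0,T_i\phi_1\rangle\le
\lambda\bigl(\|\phi_0\|_2^2+\|\phi_1\|_2^2\bigr).$$
So the first term gives at most $D\lambda Q_j$. For a fixed cube
$\alpha^-$ of dimension $j-1$ we have
$\sum_{\alpha\ge\alpha^-}\phi(\alpha)=(m-j+1)\Delta\phi(\alpha^-)$, so
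the second term gives at most $DQ_{j-1}$. Since a cube has at most
$3^D$ faces, $\Delta^{-j}\sum\phi(\alpha)\le3^DQ_m$, and the last term
gives at most $12^DD\eta Q_m$. As $\kappa D\lambda\le1/2$, we find
that
$$Q_j\le2\kappa D\,(Q_{j-1}+12^D\eta\,Q_m)\qquad(0\le j\le m).$$
Hence $Q_m\le D(24\kappa D)^D\eta\,Q_m\le Q_m/2$, and $z=0$.
\end{proof}

\subsection{Commuting expanders}

As in \cite{dlv}, we obtain commuting directions from abelian covers.
The covers we use are zig-zag products \cite{rvw} of random Cayley
graphs \cite{ar} with a small expander.

\begin{lemma}\label{exp.l}
There is a set $A$, whose cardinality $\Delta$ is divisible by $8$,
and for each odd $L\ge3$ a set $V=V_L$ with six commuting directions
of permutations indexed by $A$, with the following properties.
\begin{enumerate}
\item The cardinality of $V$ is odd and lies between two positive
constant multiples of $L(\log L)^6$.
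\item Every subset of $V$ with at most $\lambda L/4$ elements is thin.
\item Every subset $R_0$ with at most $\lambda L/8$ elements is
contained in a closed subset with at most $2|R_0|$ elements.
\end{enumerate}
\end{lemma}
\begin{proof}
The Margulis--Gabber--Galil graph on $B:=(\bz/r\bz)^2$ is given by
eight permutations, whose average has norm at most $5\sqrt2/8$ on the
functions of mean zero \cite[\S8]{hlw}. Let $A_0$ be the set of words
of a fixed length in these permutations, let $H$ be the average over
$A_0$, and let $J$ be the projection onto the constants. We choose the
length, independently of $r$, so that $\|H-J\|\le\lambda/4$. By
Hoeffding's inequality, if $|B|$ exceeds a suitable constant times
$\log L$, there is a map $s\colon B\to\bz/L\bz$ such that the average
of $\chi\circ s$ has absolute value at most $\lambda/4$ for every
nontrivial character $\chi$. Take the least odd $r$ for which $|B|$
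exceeds this bound, and let $V:=\bz/L\bz\times B^6$ and
$A:=A_0\times A_0$. The element $(a',a'')$ acts in direction $i$ by
$$(g,b_1,\ldots,b_6)\mapsto
(g+s(a'b_i),b_1,\ldots,a''a'b_i,\ldots,b_6).$$
Different directions commute, and (1) is clear.

On the functions transforming under a character $\chi$ of $\bz/L\bz$,
the operator $T_i$ is $HS_\chi H$, acting in the variable $b_i$, where
$S_\chi$ is multiplication by $\chi\circ s$. For nontrivial $\chi$ its
norm is at most $\|JS_\chi J\|+2\|H-J\|\le3\lambda/4$. If $f$ is
supported on at most $\lambda L/4$ points, its component for the
trivial character has squared norm at most $(\lambda/4)\|f\|_2^2$.
This proves (2).

For (3), we may assume that $R_0$ is not empty. Adjoin to it, one at a
time, points which violate the definition of a closed set. Suppose
that we can do this $|R_0|$ times, and let $R_1$ be the result. Then
there are more than $\eta\Delta|R_0|$ triples $(i,a,v)$ such that $v$
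and $a\cdot_iv$ lie in $R_1$. But $R_1$ is thin, so there are at most
$6\Delta\lambda|R_1|=\eta\Delta|R_0|$ of them.
\end{proof}

\subsection{A vanishing theorem}\label{van.ss}

We fix $A$ and the sets $V_L$. To avoid keeping track of constants, we
let $L$ run through an arbitrary infinite set of odd integers, with
$k$ and the codes held fixed. We work with families of objects indexed
by $L$, and we identify two families which agree for all large $L$. A
family of subsets $R\subseteq V$ is \emph{small} if $|R|=o(L)$. Let us
introduce the following vector spaces.
\begin{enumerate}
\item If $W$ is a family of vector spaces, $\cV(W)$ is the space of
families of functions $V\to W$ with small support.
\item $\cS$ is the space of families of matrices $V\times V\to k$ with
$o(L^2)$ nonzero entries.
\item $\cS_0\subseteq\cS$ consists of the families supported in
$(R\times V)\cup(V\times R)$ for some small $R$, and $\cE:=\cS/\cS_0$.
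\end{enumerate}
The space $\cV(W)$ has six directions. The other three have twelve,
six acting on the row index and six on the column index.

\begin{theorem}\label{van.t}
Let $h$ be a robust tuple of $D$ codes.
\begin{enumerate}
\item If $D=6$, the complex $K_h(\cV(W))$ is exact in degrees less
than $6$.
\item If the codes are attached to any $D$ of the twelve directions of
$\cE$, the complex $K_h(\cE)$ is exact in degrees less than $D$.
\end{enumerate}
\end{theorem}
\begin{proof}
A cocycle of $K_h(\cV(W))$ is a family of cocycles $z$ with
$|z|=o(L)$. After adding a coboundary of the same complex we may
assume that $z$ is reduced. For large $L$ the positions of its
vertices form a thin set, and Proposition~\ref{ltg.p}, with $Z$ empty,
shows that $z=0$. This proves (1).

For (2) we take $\Omega:=V\times V$. A cocycle is represented by a
family $z$ with $|z|=o(L^2)$ such that $\delta z$ has coefficients in
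$\cS_0$. Again we may assume that $z$ is reduced. Let $\Omega_z$ be the
set of positions of the vertices of the cubes in its support. Since
$|\Omega_z|=o(L^2)$, only $o(L)$ rows and columns of $\Omega$ contain
more than $\lambda L/4$ points of $\Omega_z$. By Lemma~\ref{exp.l}
there is a small closed $R\subseteq V$ such that
$$Z:=(R\times V)\cup(V\times R)$$
contains all these rows and columns, as well as the positions of the
cubes in the support of $\delta z$. Each direction moves only one
coordinate of $\Omega$, so $Z$ is closed. For the same reason
$\Omega_z\setminus Z$ is thin: apply Lemma~\ref{exp.l} in each row or
in each column, and add the results using the Cauchy--Schwarz
inequality.

Let $z'$ be the restriction of $z$ to the cubes which do not meet $Z$.
It is reduced. If a cube does not meet $Z$, neither do its facets, and
so $\delta z'=\delta z=0$ on it. Proposition~\ref{ltg.p} now shows that
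$z'=0$. Thus every cube in the support of $z$ meets $Z$, and one
coordinate of its position is within six steps of $R$. The set of
points within six steps of $R$ is small, so $z$ has coefficients in
$\cS_0$.
\end{proof}

We shall use part (1) in the following form, a variant of the cleaning
lemma of \cite{bt}. Each term of $K:=K_h(k^V)$ is a sum of copies of
$k^V$. It therefore makes sense to say that a vector in $K^j$, or a
linear form on $K^j$, vanishes over a subset of $V$ or is supported
over it.

\begin{corollary}\label{clean.c}
Suppose that $h=(h_1,\ldots,h_6)$ and
$h^\perp:=(h_1^\perp,\ldots,h_6^\perp)$ are robust. For every small $R$
there is a small $R'\supseteq R$ such that the following hold for
large $L$.
\begin{enumerate}
\item If $u\in K^j$, $j\ge1$, and $\delta u$ vanishes over $R'$, then
$u+\delta x$ vanishes over $R$ for some $x\in K^{j-1}$.
\item If $f$ is a linear form on $K^j$, $j\le5$, and $f\delta$
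vanishes over $R'$, then $f+y\delta$ vanishes over $R$ for some linear
form $y$ on $K^{j+1}$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $N$ be the space of cocycles in $K^j$ supported over $R$, where
$j\le5$. The inclusion of $N$ in $K^j$ is a cocycle of
$K_h(\cV(N^*))$, and hence is a coboundary. So there is a single small
$R'$ such that every element of $N$ has the form $\delta x$ with $x$
supported over $R'$. If $f\delta$ vanishes over $R'$, then $f$
annihilates $N$. The restriction of $f$ to the vectors supported over
$R$ then factors through $\delta$, which proves (2). Statement (1) is
the same assertion for the transposed complex $K_h^\vee$, in degree
$6-j$. Its proof is the same, since $K_h^\vee(\cV(W))$ is exact in
degrees less than $6$ by Lemma~\ref{dual.l}.
\end{proof}

\section{Complexes with no sparse lift}\label{main.s}

\subsection{The construction}

We return to the cells of section~\ref{torus.ss}. Let $\one\in k^A$ be
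the vector all of whose coordinates are $1$.

\begin{proposition}\label{codes.p}
If $k$ is large enough, there are tuples of codes
$h_\sigma=(h_{\sigma,1},\ldots,h_{\sigma,6})$, one for each cell
$\sigma$, with the following properties.
\begin{enumerate}
\item If $\tau$ is a facet of $\sigma$, then
$h_{\sigma,i}\subseteq h_{\tau,i}$ for all $i$.
\item We have $\one\in h_{\sigma,i}$ for $i\le3$ and
$\one\in h_{\sigma,i}^\perp$ for $i\ge4$.
\item If $\sigma$ and $\tau$ have no common vertex, the twelve codes
$(h_\tau,h_\sigma^\perp)$ form a robust tuple. In particular each
$h_\sigma$ and each $h_\sigma^\perp$ is robust.
\end{enumerate}
\end{proposition}
\begin{proof}
For each vertex $y$ of the torus and each $i$, choose $\Delta/8$
vectors uniformly at random, in $\one^\perp$ if $i\le3$ and in $k^A$ if
$i\ge4$, all the choices being independent. Let $h_{\sigma,i}^\perp$ be
the span of the vectors chosen for $i$ and the vertices of $\sigma$,
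together with $\one$ if $i\ge4$. Then (1) and (2) hold. With
probability tending to $1$ as $|k|\to\infty$, each of these spanning
sets is linearly independent. The dimension of $h_{\sigma,i}^\perp$ is
then between $\Delta/8$ and $\Delta/2+1$, so both it and
$h_{\sigma,i}$ have dimension at most $7\Delta/8$.

If $\sigma$ and $\tau$ have no common vertex, the twelve codes in (3)
are independent random variables. Up to an error $o(1)$ in total
variation, each of them, or its orthogonal, is uniformly distributed
among the subspaces of a given dimension containing $\one$. Transform
each code by an independent uniformly chosen invertible diagonal
matrix. This has no effect on robustness, and it replaces $\one$ by a
uniformly distributed vector with no zero coordinate. Almost every
vector is of this kind, so the transformed codes are within $o(1)$ of
being independent and uniform. By Proposition~\ref{robust.p} they are
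robust with probability tending to $1$. The number of pairs of cells
does not depend on $k$, and the result follows.
\end{proof}

We fix $k$ and these codes. For a space $U$ with six directions, let
$$C(U):=\bigoplus_\sigma K_{h_\sigma}(U)\ot M\cdot\sigma,$$
where $K^j_{h_\sigma}(U)\ot M\cdot\sigma$ has degree $j-\dim\sigma$.
The differential is $\partial:=\delta+\partial_1$, where $\partial_1$
is given by the formula defining the differential of $P$, combined
with the inclusions $K_{h_\sigma}(U)\to K_{h_\tau}(U)$. Write
$K_\sigma:=K_{h_\sigma}(k^V)$ and $C:=C(k^V)$.

After we choose bases of the codes, $\partial$ becomes a matrix,
independent of $L$, whose entries are linear combinations of the
permutations of $V$. In particular its weight is bounded. We lift the
coefficients of these linear combinations to $\tk$, lifting $0$ to $0$.
This gives a trial lift of $C$, of bounded weight and of range at most
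$1$. Its obstruction $o_C$ has bounded weight and range at most $2$.

\begin{lemma}\label{retract.l}
There are chain maps $\iota\colon P\to C$ and $\pi\colon C\to P$, with
components only at the pairs $(\sigma,\sigma)$, such that
$\pi\iota=\id$.
\end{lemma}
\begin{proof}
It is enough to exhibit $k$, placed in degree $3$, as a retract of each
$K_\sigma$, compatibly with the inclusions. Since $|V|$ is odd, the
constant functions and the sum over $V$ exhibit the space $k$ with
trivial automorphisms as a retract of $k^V$. Thus it suffices to treat
$K_{h_\sigma}(k)$, which is the tensor product of the six complexes
$h_{\sigma,i}\oplus h_{\sigma,i}\to k^A$. Fix $a_0\in A$. For $i\le3$,
the cocycle $(\one,\one)$ and the linear form
$(c_0,c_1)\mapsto c_0(a_0)$ exhibit $k$ as a retract in degree $0$. For
$i\ge4$, the basis vector $a_0$ and the sum of the coordinates exhibit
$k$ as a retract in degree $1$.
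\end{proof}

Choose a basis of $k$ over $\bF_2$, and let $\overline C$ be the
complex $C^1\to C^2\to C^3$, regarded as a complex of $\bF_2$-vector
spaces with bases. Let $n:=\dim_{\bF_2}C^2$. The dimension of each term
is a constant multiple of $|V|$, so $L$ lies between two constant
multiples of $n/(\log n)^6$. We can now state our main result.

\begin{theorem}\label{main.t}
The differentials of the complexes $\overline C$ have bounded weight,
and there is a constant $c>0$ such that the following hold for all
large odd $L$.
\begin{enumerate}
\item Every lift of $\overline C$ to $\bz/4\bz$ or to $\bz$ has at
least $cn^2/(\log n)^{12}$ nonzero entries.
\item The middle cohomology of $\overline C$ is not zero. Every vector
representing a nonzero class in it, or in the middle cohomology of the
transposed complex, has at least $cn/(\log n)^6$ nonzero coordinates.
\end{enumerate}
\end{theorem}

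\subsection{Shortening the range}

We work with families, as in section~\ref{van.ss}. A graded
endomorphism of $C$ is an array, of fixed size, of $V\times V$
matrices. Let $\End(C;\cE)$ be the complex of such arrays with entries
in $\cE$, with differential $d$. This makes sense because composition
with $\partial$ on either side only involves the twelve directions.
Since $|V|=o(L^2)$, the obstruction $o_C$ defines an element of this
complex.

The \emph{level} of a pair of cells $(\sigma,\tau)$ is
$\dim\tau-\dim\sigma$, an integer between $-2$ and $2$. For maps
between any two of the complexes $C$ and $P$ we write $d=d_0+d_1$,
where $d_0$ comes from $\delta$ and $d_1$ from the differential of the
torus. Then $d_0$ preserves $(\sigma,\tau)$. The operator $d_1$ lowers
the level by one and changes the distance by at most one.

\begin{proposition}\label{short.p}
Suppose that there are families of $k$-linear maps
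$X^1\colon C^1\to C^2$ and $X^2\colon C^2\to C^3$, with $o(L^2)$
nonzero entries, such that $\partial X^1+X^2\partial=o_C$ on $C^1$.
Then $o_C=dX$ in $\End(C;\cE)$ for some $X$ of range at most $6$.
\end{proposition}
\begin{proof}
We first find a solution in all degrees, without regard to its range.
Let the six directions act on the row index of $\cE$. The complex
$C(\cE)$ is filtered by the dimension of $\sigma$, and
Theorem~\ref{van.t}, applied to the graded pieces, shows that it is
exact in degrees $j\le3$. In other words, a map $G$ with values in
$C^j$, $j\le3$, with entries in $\cE$ and with $\partial G=0$, has the
form $\partial G'$ with $G'$ again having entries in $\cE$. In the same
way, using the column index, Lemma~\ref{dual.l}, and the robustness of
$h_\sigma^\perp$, we see that a map $G$ defined on $C^j$, $j\ge1$, with
$G\partial=0$, has the form $G'\partial$.

Write $o^j$ for the restriction of $o_C$ to $C^j$, and consider the
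equations
\begin{equation}\label{ej.e}
\partial X^j+X^{j+1}\partial=o^j.
\end{equation}
We are given a solution for $j=1$. If (\ref{ej.e}) holds for some
$j\le1$, then because $\partial o_C=o_C\partial$, the map
$G:=o^{j-1}+X^j\partial$, with values in $C^{j+1}$, satisfies
$\partial G=0$. Hence $G=\partial X^{j-1}$ for some $X^{j-1}$, which is
(\ref{ej.e}) for $j-1$. If (\ref{ej.e}) holds for some $j\ge1$, the map
$G:=o^{j+1}+\partial X^{j+1}$, defined on $C^{j+1}$, satisfies
$G\partial=0$. Hence $G=X^{j+2}\partial$ for some $X^{j+2}$, which is
(\ref{ej.e}) for $j+1$. Since $C$ is bounded, we obtain
$X\in\End(C;\cE)$ with $dX=o_C$.

Next we arrange, for $e=2,1,\ldots,-2$ in turn, that the components of
$X$ of level $e$ and distance at least $5-e$ are zero. Suppose that
this has been done at all higher levels, and let $(\sigma,\tau)$ be a
pair of level $e$ and distance at least $5-e\ge3$. The component of
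$o_C$ at this pair is zero. So is that of $d_1X$, since it only
involves pairs of level $e+1$ and distance at least $4-e$. Thus
$d_0X_{\sigma\tau}=0$.

The complex of maps from $K_\sigma$ to $K_\tau$ with entries in $\cE$
is obtained from $\cE$ by applying $K_{h_\tau}$ in the row directions
and $K^\vee_{h_\sigma}$ in the column directions; a map of degree $j$
becomes a cochain of degree $6+j$. The cells $\sigma$ and $\tau$ have
no common vertex, so $(h_\tau,h_\sigma^\perp)$ is robust. By
Lemma~\ref{dual.l} and Theorem~\ref{van.t}, this complex is exact at
the maps of degree $j<6$. The same is true after tensoring with
$\End M$. As a map from $K_\sigma\ot M$ to $K_\tau\ot M$, the component
$X_{\sigma\tau}$ has degree $1+e\le3$. Hence
$X_{\sigma\tau}=d_0G_{\sigma\tau}$ for some $G_{\sigma\tau}$.

Add $dG_{\sigma\tau}$ to $X$ for each of these pairs. This removes the
components in question and does not change $dX$, and the only other
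components affected have level $e-1$. At the end of the process $X$ has
range at most $6$.
\end{proof}

\subsection{Moving the retraction}

An equation in $\End(C;\cE)$ holds only up to an error in a small set
of rows and columns. The next result allows us to ignore such errors.

\begin{proposition}\label{move.p}
Let $R$ be small. For large $L$ there are maps $G\colon P\to C$ and
$G'\colon C\to P$ of degree $-1$ such that
$$\iota':=\iota+dG\qquad\mbox{and}\qquad\pi':=\pi+dG'$$
have the following properties. The image of $\iota'$ vanishes over $R$,
the map $\pi'$ annihilates the vectors supported over $R$, and $G$,
$G'$, $\iota'$, and $\pi'$ have range at most $2$.
\end{proposition}
\begin{proof}
Let $R_{-2}:=R$, and let $R_{e+1}$ be a set $R_e'$ as in
Corollary~\ref{clean.c}, valid for all the finitely many complexes
$K_\sigma$. Starting from $\iota$, we arrange for $e=0,-1,-2$ in turn
that the components of level $e$ take values vanishing over $R_e$.
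There are no components of positive level.

A component $\iota_{\sigma\tau}$ of level $e$ maps $M$ to
$K_\tau^{3+e}\ot M$, and $3+e\ge1$. Since we are dealing with a chain
map, $\delta\iota_{\sigma\tau}$ is a component of $d_1$ applied to the
part of level $e+1$. The operator $d_1$ does not change positions in
$V$, so $\delta\iota_{\sigma\tau}$ vanishes over $R_{e+1}$. By part (1)
of Corollary~\ref{clean.c}, there is a $G_{\sigma\tau}$ such that
$\iota_{\sigma\tau}+\delta G_{\sigma\tau}$ vanishes over $R_e$; we take
$G_{\sigma\tau}=0$ if $\iota_{\sigma\tau}=0$. Adding the maps
$dG_{\sigma\tau}$ has the desired effect at level $e$, and otherwise
only changes level $e-1$. By induction, all the nonzero components of
level $e$ which occur have distance at most $-e$.

The construction of $\pi'$ is the same. A component of level $e$ is now
defined on $K_\sigma^{3-e}\ot M$, with $3-e\le5$, and we use part (2) of
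the corollary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main.t}]
We have already seen that the weights are bounded. For (1), it is
enough to consider lifts to $\bz/4\bz$ and to bound the number of their
nonzero entries below by a positive multiple of $L^2$. If there is no
such bound, there is an infinite set of $L$ for which we have a family
of lifts with $o(L^2)$ nonzero entries.

Lift the basis of $k$ to a basis of $\tk$ over $\bz/4\bz$. The trial
lift $\td$ of $C$ then becomes a trial lift of $\overline C$, with the
same obstruction. Writing the given lift as $\td+2X$, we find
$\bF_2$-linear maps $X^1$ and $X^2$ with $o(L^2)$ nonzero entries such
that $\partial X^1+X^2\partial=o_C$. These are matrices with entries in
$\End_{\bF_2}(k)$. Since $k\ot_{\bF_2}k$ is semisimple, the inclusion of
$k$ in $\End_{\bF_2}(k)$ has a retraction which is $k$-linear on both
sides. We apply it to each entry. This preserves the equation and does
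not enlarge the set of nonzero blocks, so we may assume that $X^1$ and
$X^2$ are $k$-linear.

By Proposition~\ref{short.p}, there are a family of endomorphisms $X$
of $C$, of range at most $6$, and a small $R$, such that every nonzero
entry of $o_C+dX$ has its row or its column over $R$. Fix a large $L$
and take $\iota'$ and $\pi'$ as in Proposition~\ref{move.p}. Then
$\pi'(o_C+dX)\iota'=0$, that is,
$$\pi'o_C\iota'=d(\pi'X\iota').$$
Apply Lemma~\ref{obs.l} to a lift of the matrix $\iota'$ with the same
support. It gives a map $\theta$ of range at most $3$ such that
$o_C\iota'+\iota'o_P=d\theta$. Finally $\pi'\iota'=\id+dH$, where
$H:=G'\iota'+\pi G$ has range at most $4$. Since $do_P=0$, these three
equations combine to give
$$o_P=d\bigl(\pi'X\iota'+\pi'\theta+Ho_P\bigr).$$
The three terms have range at most $10$, $5$, and $6$. This contradictsProposition~\ref{torus.p}, and (1) is proved.

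For (2), Lemma~\ref{retract.l} shows that $H^2(P)$ is a direct summand
of $H^2(C)$. The translation invariant part of $P$ is in turn a direct
summand of $P$. It consists of the last three terms of the Koszul
complex of $x_1,\ldots,x_6$ on $M$, so its middle cohomology is
$\Tor_1^{k[x_1,\ldots,x_6]}(M,k)$. This is not zero, because the graded
module $M$ is not free. If the bound on the supports failed, there
would be, for an infinite set of $L$, nontrivial cocycles with $o(L)$
nonzero coordinates in the middle term of $\overline C$ or of its
transpose. The first case is impossible because $C(\cV(k))$ is exact in
degree $2$, by Theorem~\ref{van.t} and the filtration by $\dim\sigma$.
In the second case we use the trace form of $k$ to identify the
transposes over $\bF_2$ and over $k$, and then the same argument
applies, by Lemma~\ref{dual.l}.
\end{proof}

\subsection{Homotopy retracts}

One might hope to find a sparse lift after modifying the code, for
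example by adding ancillary qubits and changing bases by sparse
matrices with sparse inverses. Such operations are homotopy
equivalences given by sparse matrices, and the following result shows
that they do not help.

\begin{corollary}\label{equiv.c}
Let $C'$ be a complex of $\bF_2$-vector spaces with bases, in degrees
$1$, $2$, and $3$. Let $f\colon\overline C\to C'$ and
$g\colon C'\to\overline C$ be chain maps such that $gf=\id+ds$ for some
$s$ of degree $-1$. Suppose that $f$, $g$, $s$, and the differential of
$C'$ have weight at most $w$, where $1\le w\le n^{1/4}$. Then for large
$n$ every lift of $C'$ to $\bz/4\bz$ has at least
$c'n^2/(w^2(\log n)^{12})$ nonzero entries, where $c'>0$ is an absolute
constant.
\end{corollary}
\begin{proof}
We apply Lemma~\ref{obs.l} over $\bF_2$, lifting the differentials and
the map $f$ to matrices of zeroes and ones. Let $o$ and $o'$ be the
obstructions. A lift of $C'$ with $e$ nonzero entries gives a solution
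of $dX'=o'$ with at most $e$ nonzero entries. Moreover
$o'f+fo=d\theta$, where $\theta$ has $O(w^2n)$ nonzero entries. On
$\overline C^3$ we have $gf=\id+\partial s$, and therefore
$$o=d(gX'f+g\theta+so).$$
This gives a lift of $\overline C$ with at most $w^2e+O(w^3n)$ nonzero
entries. Since $w^3n\le n^{7/4}$, the result follows from
Theorem~\ref{main.t}.
\end{proof}

In particular, $C'$ cannot consist of three consecutive terms of the
mod $2$ cochain complex of a simplicial complex of bounded dimension
with $n^{1+o(1)}$ simplices.

\begin{remark}
The logarithm in Theorem~\ref{main.t} comes only from
Lemma~\ref{exp.l}, in which thinness is guaranteed for sets of size a
constant times $|V|/(\log|V|)^6$. If one had arbitrarily large sets $V$
of odd cardinality, with six commuting directions indexed by a fixed
$A$, in which all subsets of sufficiently small positive density were
thin, the same proof would give the bound $cn^2$. Recent constructions
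of cubical complexes with constant expansion, such as \cite{chlt}, are
based on arithmetic quotients of products of trees rather than on
commuting permutations, and our argument does not apply to them as it
stands.
\end{remark}

\section{Appendix: Product expansion and robust codes}

Let $h_1,\ldots,h_D$ be codes in $k^A$. A \emph{line} in $A^D$ in
direction $i$ is a subset obtained by fixing all coordinates except the
$i$th. By a \emph{word} on such a line we mean a function on $A^D$
which vanishes off the line and whose restriction to it belongs to
$h_i$. The tuple $h$ is \emph{$\rho$-product-expanding} if every sum $y$
of words can be written as a sum of words on at most
$|\supp y|/(\rho\Delta)$ lines. The main result of \cite{kp} is the
following.

\begin{theorem}[Kalachev and Panteleev]\label{kp.t}
For each $D$ and each $r<1$ there is a $\rho>0$ with the following
property. For any $\Delta$ and any positive integers
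$m_1,\ldots,m_D\le r\Delta$, independent uniformly distributed codes
$h_i\subseteq\bF_{2^t}^\Delta$ of dimensions $m_i$ form a
$\rho$-product-expanding tuple with probability tending to $1$ as
$t\to\infty$.
\end{theorem}

For $D=1$ this is simply the fact that a general code has minimum
distance $\Delta-m_1+1$. The theorem concerns the top degree of the
local complex, with scalar coefficients. The passage to lower degrees
is carried out in \cite{dlv}; we give a short argument which also
allows arbitrary coefficients.

\begin{proof}[Proof of Proposition~\ref{robust.p}]
Choose $\rho\le1$ so that Theorem~\ref{kp.t} holds with $r=7/8$ for all
$D\le12$. With probability tending to $1$, every nonempty subtuple of
$h$ is $\rho$-product-expanding. We assume that this is the case, and
also that $|k|>2^{12\Delta^{11}}$. We prove, by induction on $|I|$, that
the condition of Definition~\ref{robust.d} holds for $I$ with a
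constant $\kappa_{|I|}$ depending only on $\rho$ and $|I|$. There is
nothing to prove if $I$ is empty, and we set $\kappa_0:=1$.

Consider first a coboundary $y$ in $\Lambda_I(W)$ of top degree, and
let $\Sigma\subseteq A^I$ be its support. Let $N$ be the vector space of
scalar sums of words which are supported in $\Sigma$. For each set of at
most $|\Sigma|/(\rho\Delta)$ lines, the elements of $N$ which are sums
of words on these lines form a subspace, and by hypothesis these
subspaces cover $N$. There are fewer than $|k|$ of them, so one of them
is equal to $N$. The coordinates of $y$ with respect to a basis of $W$
all lie in $N$, and hence they can all be written using the same set of
lines. This gives $y=\delta x$ with $\|x\|\le\rho^{-1}\|y\|$.

Now let $y$ be a coboundary of degree $j+1<|I|$. Choose $i\in I$ and let
$I':=I\setminus i$. We can write $y=(y_0,y_1)$, where $y_0$ is an
element of $\Lambda_{I'}(W\ot h_i)$ of degree $j+1$ and $y_1$ is a
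collection, indexed by $A$, of elements of $\Lambda_{I'}(W)$ of degree
$j$. The norm of $y$ is $\|y_0\|$ plus the average of the $\|y_1(a)\|$.
The map $y\mapsto y_0$ is a chain map, so by induction
$y_0=\delta x_0$ with $\|x_0\|\le\kappa_{|I'|}\|y\|$. Then
$$y+\delta(x_0,0)=(0,y_1'),\qquad
\|(0,y_1')\|\le(1+\kappa_{|I'|})\|y\|.$$
Each $y_1'(a)$ is a cocycle of degree $j<|I'|$, and hence is a
coboundary. Applying the induction hypothesis to each of them, we
obtain the result with
$$\kappa_{|I|}:=\max\bigl(\rho^{-1},\,
\kappa_{|I'|}(2+\kappa_{|I'|})\bigr).$$
We may therefore take $\kappa:=\kappa_{12}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ar} N.~Alon and Y.~Roichman, Random Cayley graphs and
expanders, \emph{Random Structures Algorithms} 5 (1994), 271--284.

\bibitem{bo} P.~Berthelot and A.~Ogus, \emph{Notes on Crystalline
Cohomology}, Princeton University Press, 1978.

\bibitem{bt} S.~Bravyi and B.~Terhal, A no-go theorem for a
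two-dimensional self-correcting quantum memory based on stabilizer
codes, \emph{New J. Phys.} 11 (2009), 043029.

\bibitem{chlt} Y.~Chen, M.~M.-Y.~Huang, Y.~Liu, and E.-C.~Tang, Cubical
sheaf complexes with constant expansion with applications to
asymptotically good qLTCs, arXiv:2609.28028.

\bibitem{dlv} I.~Dinur, T.-C.~Lin, and T.~Vidick, Expansion of
higher-dimensional cubical complexes with application to quantum
locally testable codes, arXiv:2402.07476.

\bibitem{fh} M.~Freedman and M.~B.~Hastings, Building manifolds from
quantum codes, \emph{Geom. Funct. Anal.} 31 (2021), 855--894;
arXiv:2012.02249.

\bibitem{gu} V.~Guemard, Lifting a CSS code via its handlebody
realization, arXiv:2505.14327.

\bibitem{ha} M.~B.~Hastings, A sparse $\bz_2$ chain complex without a
sparse lift, arXiv:2509.22998.

\bibitem{hlw} S.~Hoory, N.~Linial, and A.~Wigderson, Expander graphs and
their applications, \emph{Bull. Amer. Math. Soc.} 43 (2006), 439--561.

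\bibitem{kp} G.~Kalachev and P.~Panteleev, Maximally extendable product
codes are good coboundary expanders, in \emph{Proceedings of FOCS 2025};
arXiv:2501.01411.

\bibitem{kkl} T.~Kaufman, D.~Kazhdan, and A.~Lubotzky, Isoperimetric
inequalities for Ramanujan complexes and topological expanders,
\emph{Geom. Funct. Anal.} 26 (2016), 250--287.

\bibitem{la} A.~Langer, Lifting zero-dimensional schemes and divided
powers, \emph{Bull. Lond. Math. Soc.} 50 (2018), 449--461.

\bibitem{pk} P.~Panteleev and G.~Kalachev, Asymptotically good quantum
and locally testable classical LDPC codes, in \emph{Proceedings of STOC
2022}, 375--388.

\bibitem{rvw} O.~Reingold, S.~Vadhan, and A.~Wigderson, Entropy waves,
the zig-zag graph product, and new constant-degree expanders,
\emph{Ann. of Math.} 155 (2002), 157--187.

\end{thebibliography}

\end{document}
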